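\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{Discriminants and automorphisms of the missing Moore graph\\ and of the Conway $99$-graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
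\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\maketitle

\begin{abstract}
Ishida proved that a Moore graph of degree $57$ has no involutions, by equating the trace of an automorphism of prime order $p$ on an eigenspace with a rank over $\F_p$.
For odd $p$ we refine this comparison from ranks to discriminants, using Hilbert reciprocity.
For the missing Moore graph we show that the $3$-rank and the $5$-rank of $A-7I$ are odd, and that an automorphism of order $19$ forces the $3$-rank at least $18$ below its upper bound $1521$.
A separate character argument shows that an abelian group of automorphisms has order at most $55$ or is elementary abelian of order $125$.
We do not lower the known bound $375$ on the order of the full group.
For the Conway $99$-graph the discriminant identity is decisive: that graph has no automorphism of order $3$, so its automorphism group has order at most $2$.
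\end{abstract}

\section{Introduction}

Hoffman and Singleton \cite{HS} showed that a Moore graph of diameter two has degree $2$, $3$, $7$ or $57$.
It is not known whether the last of these exists.
Throughout, $\Gamma$ is such a graph, that is, a strongly regular graph with parameters $(3250,57,0,1)$.

Much is known about its symmetries.
Aschbacher \cite{Aschbacher} excluded a rank three action, and Higman excluded vertex-transitivity (see \cite{Cameron}).
Makhnev--Paduchikh \cite{MP} described the fixed subgraphs, and Ma\v{c}aj--\v{S}ir\'a\v{n} \cite{MS} proved $|\Aut(\Gamma)|\le375$.
Recently Ishida \cite{Ishida} proved that $|\Aut(\Gamma)|$ is odd.
His tool is a trace--rank identity, which also determines how many vertices an automorphism of order $7$, $11$, $13$ or $19$ sends to a neighbour.

Let $A$ be the adjacency matrix of $\Gamma$, and put
\[
 r_3=\rank_{\F_3}(A-7I),\qquad r_5=\rank_{\F_5}(A-7I).
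\]
Both numbers are at most $1521$, the rank of $A-7I$ over $\Q$.
We add the following to Ishida's theorem.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a Moore graph of diameter two and degree $57$.
\begin{enumerate}
\item[(1)] An abelian subgroup of $\Aut(\Gamma)$ has order at most $55$ or is elementary abelian of order $125$. In particular, every automorphism has odd order at most $55$.
\item[(2)] If $r_3>1503$, then $\Aut(\Gamma)$ has no element of order $19$.
\end{enumerate}
\end{theorem}

Part (2) is one of several rank congruences for automorphisms of prime order (Proposition \ref{prop:congr}).
These depend on the next result, which assumes no symmetry.
The rank $r_5$ is the parameter in Ducey's description \cite{Ducey} of the critical group of $\Gamma$.

\begin{theorem}\label{thm:det}
The ranks $r_3$ and $r_5$ are odd, and the lattice of integral eigenvectors of $\Gamma$ for the eigenvalue $-8$ has determinant $13\cdot3^{r_3-1}\cdot5^{r_5}$.
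\end{theorem}

Our main tool is a refinement of the trace--rank identity.
Let $x$ be an automorphism of odd prime order $p$ of a finite graph, with fixed vertex set $\mathcal F$.
Let $E$ be the projection onto the eigenspace of an integer eigenvalue, and suppose that its entries are $p$-integral.
Ishida's identity says that the trace of $x$ on this eigenspace is the \emph{dimension} of the column space of the principal submatrix $E[\mathcal F]$ modulo $p$.
That column space also has a \emph{discriminant} $d(x)$.
If $L$ is the lattice of integral eigenvectors and $L^\#$ is its dual, we prove
\[
 \leg{\det L}{p}\leg{d(x)}{p}=(-1)^{\ell},
\]
where $\ell$ is the composition length of the $\Z[x]$-module $(x-1)(L^\#/L)$ (Corollary \ref{cor:graph}).
For some strongly regular graphs $\ell$ must be even, and the identity becomes a test on the parameters and the fixed subgraph alone.
This happens for the Conway $99$-graph, the hypothetical strongly regular graph with parameters $(99,14,1,2)$.

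\begin{theorem}\label{thm:conway}
A Conway $99$-graph has no automorphism of order $3$. Consequently its automorphism group has order at most $2$.
\end{theorem}

Earlier work \cite{MM,BL,CM,CW} had reduced the order of this group to $1$, $2$ or $3$; see the recent summary in \cite{TS}.
The trace--rank identity determines the displacement counts at order $3$, but leaves that case open \cite[Section 8.4]{Ishida}.

The statement one would most like for $\Gamma$ is that $\Aut(\Gamma)$ is trivial, and we fall well short of it.
We exclude no further prime for $\Gamma$ unconditionally, and the bound $375$ stands.
Remark \ref{rem:limits} explains where the method stops.

The passage to the fixed vertices through the Brauer quotient \cite{Broue} is taken from \cite{Ishida}.
Conditions of Bruck--Ryser type on automorphisms of designs go back to Hughes \cite{Hughes} (see also \cite{Lander}), and Hermitian determinants were used for generalized Hadamard matrices by Brock \cite{Brock}.
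Bagchi \cite{Bagchi} studies the quadratic invariants of eigenspaces of strongly regular graphs, and the link between modular ranks and elementary divisors is developed in \cite{BvE}.
The proof of Theorem \ref{thm:main}(1) uses the character method of \cite{MS}.

\section{Known facts on the missing Moore graph}\label{sec:known}

\subsection{Parameters and spectrum}

With $J$ the all-one matrix, we have $A^2+A=56I+J$.
The eigenvalues of $A$ are $57$, $7$ and $-8$, with multiplicities $1$, $1729$ and $1520$.
For $g\in\Aut(\Gamma)$, let $\Fix(g)$ be the fixed subgraph and $a_0(g)$ its order, and put
\[
 S_g=\{v: v\sim g(v)\},\qquad a_1(g)=|S_g|.
\]
The character of $\Aut(\Gamma)$ on the $(-8)$-eigenspace is integer-valued and is given by
\begin{equation}\label{eq:chi}
 \chi(g)=\frac{7a_0(g)-a_1(g)+50}{15}.
\end{equation}

The set $S_g$ is invariant under the centralizer of $g$.
If $v,w\in S_g$ are adjacent, then $v,w,g(w),g(v)$ is a closed walk.
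As $\Gamma$ has no quadrilaterals, $w=g^{\pm1}(v)$.
So $S_g$ induces a subgraph of valency at most $2$.
Its average valency is at least $-8+65|S_g|/3250$, because the least eigenvalue is $-8$.
This gives the bound of \cite{MS}:
\begin{equation}\label{eq:500}
 a_1(g)\le500 .
\end{equation}

\subsection{Fixed-point structure}

\begin{lemma}[\cite{MP,MS,Ishida}]\label{lem:fix}
Let $x\in\Aut(\Gamma)$ have prime order $p$. Then one of the following holds:
\begin{enumerate}
\item[(1)] $p=3$, $\Fix(x)$ is the Petersen graph, and $\chi(x)=8$;
\item[(2)] $p=5$, and $\Fix(x)$ is empty, a pentagon or the Hoffman--Singleton graph;
\item[(3)] $p=7$, and $\Fix(x)$ is a star with $a_0(x)\equiv2\pmod7$;
\item[(4)] $p=11$, and $\Fix(x)$ is a pentagon;
\item[(5)] $p=13$, and $\Fix(x)$ is empty;
\item[(6)] $p=19$, $\Fix(x)$ is a single vertex, and $\chi(x)=0$.
\end{enumerate}
\end{lemma}

See \cite[Theorems 1.1 and 1.2, Lemma 2.2]{Ishida}.
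In case (1), triangle-freeness gives $a_1(x)=0$, so the integrality of \eqref{eq:chi} rules out a single fixed vertex.

\begin{theorem}[Ma\v{c}aj--\v{S}ir\'a\v{n} \cite{MS}; Ishida \cite{Ishida}]\label{thm:orders}
The order of $\Aut(\Gamma)$ divides one of $35$, $39$, $135$, $147$, $171$, $275$, $375$.
\end{theorem}

This list is proved in \cite{MS} for groups of odd order, and \cite{Ishida} shows that the order is odd.

\section{A discriminant formula for $p$-permutation lattices}\label{sec:lattices}

In this section $L$ is a positive definite integral lattice, $p$ is an odd prime not dividing $\det L$, and $x$ is an isometry of $L$ with $x^p=1$.
For a prime $q$ we write $L_q=L\otimes\Z_q$.
We assume that $L_p$ has a basis permuted by $x$, say
\[
 u_1,\dots,u_f,\qquad x^iw_j\quad(0\le i<p,\ 1\le j\le n),
\]
where the $u_j$ are fixed.

Put $\overline L=L/pL$.
The Brauer quotient is
\[
 L(x)=\overline L^{\,x}\big/(1+x+\dots+x^{p-1})\overline L .
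\]
The images of the $u_j$ form a basis of it.
The inner product descends to $L(x)$, since a fixed vector has inner product $0$ modulo $p$ with every orbit sum.
Define matrices over $\F_p$ by
\[
 G_0=\bigl((u_j,u_k)\bigr)_{j,k},\qquad
 G_1=\Bigl(\sum_{i=0}^{p-1}(w_j,x^iw_k)\Bigr)_{j,k}.
\]
Then $d(x)=\det G_0$ is the discriminant of $L(x)$, well defined up to squares.
An empty determinant equals $1$.

\begin{lemma}\label{lem:modp}
Both $\det G_0$ and $\det G_1$ are non-zero, and
\[
 \leg{\det L}{p}=\leg{\det G_0}{p}\leg{\det G_1}{p}.
\]
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the permuted basis, reduced modulo $p$ and viewed as an endomorphism of $\overline L$.
It commutes with $x$, so it preserves the filtration by the subspaces $(x-1)^i\overline L$.

For $1\le i\le p-1$, the quotient $(x-1)^i\overline L/(x-1)^{i+1}\overline L$ has basis $(x-1)^iw_j$, and $G$ acts on it by $G_1$.
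The top quotient $\overline L/(x-1)\overline L$ has the $u_j$ and the $w_j$ as a basis.
There $G$ is block triangular with diagonal blocks $G_0$ and $G_1$, because $Gu_j$ is a combination of the $u_k$ and of orbit sums, and orbit sums vanish in this quotient.

Hence $\det G=\det G_0\,(\det G_1)^p$.
Finally, $\det G$ agrees with $\det L$ modulo $p$ up to a non-zero square.
\end{proof}

For a prime $q\ne p$, let $D_q=L_q^\#/L_q$, and let $n_q$ be the composition length of the $\Z[x]$-module $(x-1)D_q$.
Each composition factor has $q^{f_q}$ elements, where $f_q$ is the order of $q$ modulo $p$.

\begin{theorem}\label{thm:lattice}
In the situation above,
\[
 \leg{\det L}{p}\leg{d(x)}{p}=(-1)^{\sum_{q\ne p}n_q}.
\]
Moreover, $n_q$ is even whenever $f_q$ is odd.
\end{theorem}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity.
Put $K=\Q(\zeta)$ and $O=\Z[\zeta]$, and let $K^+$ be the maximal real subfield of $K$.
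The quotient $\Lambda=L/L^x$ is an $O$-lattice, with $\zeta$ acting as $x$.
The formula
\[
 h(v,w)=\sum_{i=0}^{p-1}(v,x^iw)\,\zeta^i
\]
defines a Hermitian form on $\Lambda$.
Under each complex embedding, $h(v,v)$ is $1/p$ times the squared length of $\sum_i\zeta^ix^iv$, so $h$ is totally positive definite.

Let $\delta\in K^+$ be the determinant of $h$ in some $K$-basis of $\Lambda\otimes\Q$.
For a place $\mathfrak q$ of $K^+$, put $\epsilon_{\mathfrak q}=1$ if $\delta$ is a local norm from $K$ at $\mathfrak q$, and $\epsilon_{\mathfrak q}=-1$ otherwise.
A local change of basis multiplies $\delta$ by a local norm, so $\epsilon_{\mathfrak q}$ can be computed in any local basis.
Hilbert reciprocity \cite[\S71]{OMeara} gives $\prod_{\mathfrak q}\epsilon_{\mathfrak q}=1$.
The real places contribute $1$, since $\delta$ is totally positive.

\emph{The place above $p$.}
The $w_j$ form a basis of $\Lambda\otimes\Z_p$ over $O\otimes\Z_p$.
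Their Gram matrix for $h$ reduces to $G_1$ modulo $1-\zeta$, so its determinant is a unit.
The local quadratic extension is tamely ramified with residue field $\F_p$.
Hence a unit is a norm exactly when its residue is a square, and this place contributes $\leg{\det G_1}{p}$.

\emph{The places above $q\ne p$.}
Here $L_q=L_q^x\perp(x-1)L_q$, and the second summand is identified with $\Lambda\otimes\Z_q$.
On it we have $\Tr_{K/\Q}h(v,w)=p\,(v,w)$.
Since $q$ is unramified in $K$, its dual for $h$ equals its dual for the inner product.
So $(x-1)D_q$ is the cokernel of the Gram matrix of $h$ in a basis over $O\otimes\Z_q$.
If $\delta_q$ is the determinant of that matrix, then
\[
 n_q=\sum_{\mathfrak Q\mid q}v_{\mathfrak Q}(\delta_q),
\]
the sum being over the primes of $K$ above $q$.

If $f_q$ is odd, the primes of $K^+$ above $q$ split in $K$.
Each has $\epsilon_{\mathfrak q}=1$.
The terms of the sum are equal in conjugate pairs, so $n_q$ is even.
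If $f_q$ is even, these primes are inert, and $\epsilon_{\mathfrak q}=(-1)^{v_{\mathfrak q}(\delta_q)}$.
In both cases the places above $q$ contribute $(-1)^{n_q}$.

Thus $\leg{\det G_1}{p}=(-1)^{\sum n_q}$, and Lemma \ref{lem:modp} finishes the proof.
\end{proof}

\section{The discriminant identity}\label{sec:identity}

\subsection{Automorphisms of finite graphs}

Let $\Delta$ be a finite graph with vertex set $V$ and adjacency matrix $A$.
For an integer eigenvalue $\theta$, let $E_\theta$ be the orthogonal projection onto the eigenspace, and put
\[
 L_\theta=\Z^V\cap\ker(A-\theta I).
\]

\begin{corollary}[Finite graphs]\label{cor:graph}
Let $x\in\Aut(\Delta)$ have odd prime order $p$ and fixed vertex set $\mathcal F$.
Suppose that $E_\theta$ has $p$-integral entries.
Then Theorem \ref{thm:lattice} applies to $L_\theta$, and $d(x)$ is the discriminant of the standard inner product on the column space of $E_\theta[\mathcal F]\bmod p$ in $\F_p^{\mathcal F}$.
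\end{corollary}

\begin{proof}
The lattice $L_\theta\otimes\Z_p=E_\theta\Z_p^V$ is an $x$-invariant orthogonal summand of $\Z_p^V$.
It is therefore unimodular.
As a direct summand of a permutation lattice, it has a basis permuted by $x$ \cite{Broue}.

The Brauer quotient of $\Z_p^V$ is $\F_p^{\mathcal F}$, and the fixed vertices form an orthonormal basis of it.
The idempotent $E_\theta$ acts on it as $E_\theta[\mathcal F]\bmod p$, with image $L_\theta(x)$ \cite[proof of Theorem 4.1]{Ishida}.
\end{proof}

\subsection{Strongly regular graphs}

Now let $\Delta$ be connected, non-complete and strongly regular, with $v$ vertices, valency $k$, and integer restricted eigenvalues $\theta$ and $\theta'$.
Then
\begin{equation}\label{eq:E}
 E_\theta=\frac{(A-kI)(A-\theta'I)}{(\theta-k)(\theta-\theta')}.
\end{equation}
Let $v_\theta$ be the largest divisor of $v$ all of whose prime factors divide $k-\theta$ and do not divide $\theta-\theta'$.

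\begin{lemma}\label{lem:away}
The integer $\det L_\theta$ is $v_\theta$ times a product of powers of primes dividing $\theta-\theta'$.
\end{lemma}

\begin{proof}
Let $q$ be a prime not dividing $\theta-\theta'$.
If $q\nmid k-\theta$, then $E_\theta$ is $q$-integral by \eqref{eq:E}, so $q\nmid\det L_\theta$.

If $q\mid k-\theta$, then $q\nmid k-\theta'$, so $E_{\theta'}$ is $q$-integral.
In this case $L_\theta\otimes\Z_q$ is the orthogonal complement of the primitive vector $\one$ in the unimodular lattice $(I-E_{\theta'})\Z_q^V$.
Its determinant therefore has the same $q$-adic valuation as $(\one,\one)=v$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $q$ be a prime, and let $X\subseteq\Z_q^V$ be an $A$-invariant unimodular sublattice orthogonal to $\one$.
Put $N=X\cap\ker(A-\theta I)$.
Then $N^\#/N$ is annihilated by $\theta-\theta'$.
If $q$ divides $\theta-\theta'$ exactly once, then $N^\#/N$ is isomorphic to the image of $A-\theta'I$ on $X/qX$.
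\end{lemma}

\begin{proof}
Since $N$ is primitive in the unimodular lattice $X$, we have $N^\#=E_\theta X$.
On $X$, the projection $E_\theta$ equals $(A-\theta'I)/(\theta-\theta')$.
Hence
\[
 N^\#/N\cong(A-\theta'I)X\big/(\theta-\theta')N .
\]
The first assertion follows from $(A-\theta'I)X\subseteq N$, and the second from $N\cap qX=qN$.
\end{proof}

If $x$ has prime order $p\ne q$, then $X=(x-1)\Z_q^V$ satisfies the hypotheses of Lemma \ref{lem:glue}.
For this choice, $N^\#/N$ is the module $(x-1)D_q$ of Section \ref{sec:lattices}.
In particular,
\begin{equation}\label{eq:nq}
 n_q=0\quad\text{unless}\quad q\mid\theta-\theta'.
\end{equation}

\begin{proposition}[Strongly regular graphs]\label{prop:srg}
Let $x\in\Aut(\Delta)$ have odd prime order $p$, where $p\nmid(k-\theta)(\theta-\theta')$.
Suppose that every prime divisor of $\theta-\theta'$ has odd order modulo $p$.
Then
\[
 \leg{v_\theta}{p}=\leg{d(x)}{p}.
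\]
\end{proposition}

\begin{proof}
Corollary \ref{cor:graph} applies by \eqref{eq:E}.
Every $n_q$ is even, by \eqref{eq:nq} and the last assertion of Theorem \ref{thm:lattice}.
A residue of odd order is a square, so Lemma \ref{lem:away} gives $\leg{\det L_\theta}{p}=\leg{v_\theta}{p}$.
\end{proof}

\section{The spectral lattices of the missing Moore graph}\label{sec:spectral}

In this section we prove Theorem \ref{thm:det}.
Write $V=V(\Gamma)$ and $L=L_{-8}$.

\begin{lemma}\label{lem:detL}
We have $\det L=13\cdot3^{r_3-1}\cdot5^{r_5}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:away}, $\det L=13\cdot3^a5^b$ for some $a,b\ge0$.

The norm $3250$ of $\one$ is a unit in $\Z_3$, so $\Z_3^V=\Z_3\one\perp X$ with $X$ unimodular.
On $\one$ the matrix $A-7I$ acts as the unit $50$.
Lemma \ref{lem:glue} therefore gives $a=r_3-1$.

For the prime $5$, fix a vertex $u$.
Let $M\subset\Z_5^V$ be spanned by the indicator vectors of the sets of vertices at distance $0$, $1$ and $2$ from $u$.
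These vectors are orthogonal, with norms $1$, $57$ and $3192$.
So $M$ is unimodular, it contains $\one$, and $A$ acts on it by
\[
 \begin{pmatrix}0&57&0\\1&0&56\\0&1&56\end{pmatrix}.
\]
Modulo $5$, the matrix $A-7I$ has rank $2$ on $M$.
The $(-8)$-eigenlattice in $M$ is spanned by $(456,-64,1)$, whose norm is $444600=2^3\cdot3^2\cdot5^2\cdot13\cdot19$.
Applying Lemma \ref{lem:glue} to $M^\perp$ gives $b=2+(r_5-2)=r_5$.
\end{proof}

We next compute $\det L$ modulo $8$, which amounts to finding an Arf invariant.
It is a standard device to read this invariant from the second coefficient of a characteristic polynomial \cite[\S7]{KMRT}.
For $\Gamma$ that coefficient can be evaluated, because there are no quadrilaterals.

\begin{proposition}\label{prop:arf}
We have $\det L\equiv1\pmod8$.
\end{proposition}

\begin{proof}
By \eqref{eq:E}, $E_{-8}$ is $2$-integral.
Hence $\Z_2^V=L_2\perp X$, where $X$ is unimodular of rank $1730$ and $\det X\equiv\det L\pmod 8$.
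The determinant of $A$ on $X$ is $7^{1729}\cdot57\equiv-1\pmod8$.
The symmetric $2$-integral matrix
\begin{equation}\label{eq:R}
 R=\frac{A}{105}+8\Bigl(\frac{I}{105}-\frac{J}{43225}\Bigr)
\end{equation}
has eigenvalues $1/57$, $1/7$ and $0$ on the eigenspaces of $A$ for $57$, $7$ and $-8$.
So $R$ maps $\Z_2^V$ into $X$, and it inverts $A$ on $X$.

Orient the edges arbitrarily, so that $A=U+U^{\mathsf T}$ for a $(0,1)$-matrix $U$.
Put $S=U-U^{\mathsf T}$.
Let $Y$ and $D$ be the restrictions of $RS$ and $RU^{\mathsf T}$ to $X$.
Then $Y=I-2D$, and
\[
 (v,AYw)=(v,Sw)\qquad(v,w\in X).
\]
The form on the right is alternating, so its determinant is a square.
The form on the left has determinant $\det X\cdot\det(A|_X)\cdot\det Y$, which is a unit.
The square of a $2$-adic unit is $1$ modulo $8$, so
\begin{equation}\label{eq:LY}
 \det L\equiv-\det Y\pmod8 .
\end{equation}

Since $R$ is symmetric and $S$ is skew-symmetric, $\tr Y=\tr(RS)=0$.
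Thus $\tr D=865$.
By \eqref{eq:R} and $105^2\equiv1\pmod{16}$,
\[
 \tr Y^2=\tr(RSRS)\equiv\tr(ASAS)=\sum_{a,b,c,d}A_{ab}S_{bc}A_{cd}S_{da}\pmod{16}.
\]
A non-zero term of this sum corresponds to a closed walk of length $4$, so it has $a=c$ or $b=d$.

Put $\sigma_a=\sum_bS_{ab}$.
This number is odd, because the valency is odd.
The terms with $a=c$ sum to $\sum_a\sigma_a^2$, and so do the terms with $b=d$.
The terms satisfying both conditions sum to $57\cdot3250$.
Therefore
\[
 \tr Y^2\equiv2\sum_a\sigma_a^2-57\cdot3250\equiv-55\cdot3250\equiv2\pmod{16}.
\]
On the other hand, $\tr Y^2=1730-4\tr D+4\tr D^2=4\tr D^2-1730$.
It follows that $\tr D^2\equiv1\pmod4$.
Expanding the determinant,
\[
 \det Y\equiv1-2\tr D+2\bigl((\tr D)^2-\tr D^2\bigr)
 =1+2\cdot865\cdot864-2\tr D^2\equiv-1\pmod8 .
\]
Now apply \eqref{eq:LY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Lemma \ref{lem:detL} and Proposition \ref{prop:arf} give $3^{r_3-1}5^{r_5+1}\equiv1\pmod8$.
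Since $3$ and $5$ are independent generators of $(\Z/8)^\times$, both exponents are even.
\end{proof}

The lattice $L_{-8}\perp L_7\perp\Z\one$ has finite index in $\Z^V$, so $3250\det L_{-8}\det L_7$ is a square.
Hence, up to rational squares,
\begin{equation}\label{eq:classes}
 \det L_{-8}=65,\qquad\det L_7=2 .
\end{equation}

\section{Restrictions for automorphisms of odd prime order}\label{sec:prime}

Let $x\in\Aut(\Gamma)$ have prime order $p\ge7$.
For $q\in\{3,5\}$, let $r_q^x$ be the rank of $A-7I$ on the $x$-invariant vectors in $\F_q^V$.
Equivalently, $r_q^x$ is the $q$-rank of $B-7I$, where $B$ is the orbit matrix of $x$.

\begin{proposition}\label{prop:congr}
The following congruences hold:
\[
\begin{array}{c|l}
 p & \text{restriction}\\ \hline
 7 & (r_3-r_3^x)+(r_5-r_5^x)\equiv0\pmod{12}\\
 13 & r_5-r_5^x\equiv4\pmod 8\\
 19 & r_3-r_3^x\equiv18\pmod{36}
\end{array}
\]
\end{proposition}

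\begin{proof}
We apply Corollary \ref{cor:graph} to $L_{-8}$ for $p=7$ and $p=19$, and to $L_7$ for $p=13$.
In each case the idempotent is $p$-integral by \eqref{eq:E}.
By \eqref{eq:nq}, only $n_3$ and $n_5$ can be non-zero.
Since $A+8I\equiv A-7I\pmod{15}$, Lemma \ref{lem:glue} gives, for either lattice,
\[
 r_q-r_q^x=f_q\,n_q\qquad(q=3,5).
\]
We use \eqref{eq:classes} and the formula $975E_{-8}=455I-65A+J$.

Let $p=7$.
On the fixed star, $975E_{-8}$ reduces modulo $7$ to $uu^{\mathsf T}$, where $u=(1,-1,\dots,-1)^{\mathsf T}$ \cite[Section 7.1]{Ishida}.
So $d(x)=a_0(x)\equiv2\pmod 7$, which is a square.
Also $\leg{65}{7}=1$, and hence $n_3+n_5$ is even.
Here $f_3=f_5=6$.

Let $p=13$.
There are no fixed vertices, so $d(x)=1$, while $\leg{2}{13}=-1$.
As $f_3=3$ is odd, $n_3$ is even.
Hence $n_5$ is odd, and $f_5=4$.

Let $p=19$.
The diagonal entry $456$ of $975E_{-8}$ is divisible by $19$, so $d(x)=1$, while $\leg{65}{19}=-1$.
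As $f_5=9$ is odd, $n_5$ is even.
Hence $n_3$ is odd, and $f_3=18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $x$ have order $19$.
Since $\chi(x)=0$, its fixed space in the $(-8)$-eigenspace has dimension $80$.
Over $\Q$, the matrix $A-7I$ therefore has rank $81$ on the $x$-invariant vectors and rank $1440$ on their orthogonal complement.
It follows that $r_3^x\le81$ and $r_3-r_3^x\le1440$.

As $36$ divides $1440$, Proposition \ref{prop:congr} improves the second bound to $1422$.
Hence $r_3\le1503$.
\end{proof}

\begin{remark}\label{rem:limits}
Among the primes in Lemma \ref{lem:fix}, only $p=11$ satisfies the hypotheses of Proposition \ref{prop:srg}, and $\Gamma$ passes the test there.
We have $v_{-8}=13$, and the column space on the fixed pentagon is a hyperbolic plane, so $d(x)=-1$.
Both are non-squares modulo $11$.
For $p=7$, $13$ and $19$, at least one of $3$ and $5$ has even order modulo $p$, so the identity constrains an unknown rank.
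For $p=3$ and $p=5$ the idempotents are not $p$-integral.
\end{remark}

\section{Abelian groups of automorphisms}\label{sec:abelian}

In this section we prove Theorem \ref{thm:main}(1).
By Theorem \ref{thm:orders}, an abelian subgroup $H$ of order greater than $55$ has order
\[
 57,\quad75,\quad125,\quad135,\quad147,\quad171,\quad275\quad\text{or}\quad375 .
\]
All but $125$ and $135$ follow quickly from Lemma \ref{lem:fix}.
We use that commuting automorphisms preserve each other's fixed subgraphs, and that the Petersen graph has automorphism group $S_5$.

\begin{lemma}\label{lem:petersen}
Let $y$ have order $3$, and let $s$ be an automorphism of prime order $p\ge5$ commuting with $y$.
Then $p=5$, and $s$ has no fixed vertex in $\Fix(y)$.
\end{lemma}

\begin{proof}
An element of order $5$ in $S_5$ fixes no vertex of the Petersen graph.
So if the lemma fails, $s$ fixes $\Fix(y)$ pointwise.
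By Lemma \ref{lem:fix}, $\Fix(s)$ is then the Hoffman--Singleton graph.
In that graph, $y$ fixes exactly three of the seven neighbours of a vertex of $\Fix(y)$.
This is impossible, since $3\nmid4$.
\end{proof}

\subsection{Orders 57, 75, 147, 171, 275 and 375}

Lemma \ref{lem:petersen} excludes $57$, $147$ and $171$ at once.
It also excludes $75$ and $375$, because a $5$-group of order at least $25$ cannot act faithfully on the Petersen graph.

Suppose $|H|=275$, and let $x\in H$ have order $11$.
Let $s\in H$ have order $5$.
If $x$ fixes a vertex of $\Fix(s)$, then it fixes all of $\Fix(s)$, since that graph is connected and has valency less than $11$.
Otherwise $11$ divides $a_0(s)$, so $\Fix(s)$ is empty.
In both cases $\Fix(s)\subseteq\Fix(x)$.
The Sylow $5$-subgroup of $H$ is therefore semiregular on the remaining $3245$ vertices.
But $25\nmid3245$.

\subsection{Order 125}

Suppose that $|H|=125$ and that $H$ contains an element $z$ of order $25$.
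Neither the pentagon nor the Hoffman--Singleton graph has an automorphism of order $25$.
(For the latter, the group is $\mathrm{PSU}_3(5).2$ \cite{BvM}, whose Sylow $5$-subgroups have exponent $5$.)
Hence $z^5$ fixes $\Fix(t)$ pointwise for every $t\in H$ of order $5$.
So $H$ is semiregular outside $\Fix(z^5)$.
As $125$ divides neither $3245$ nor $3200$, the group $H$ is semiregular on all of $V$.

For $g\in H\setminus\{1\}$, the integrality of \eqref{eq:chi} gives $a_1(g)\equiv5\pmod{15}$.
So $S_g$ is non-empty and contains one of the $26$ orbits of $H$.
If $v\in S_g\cap S_h$, then $v,g(v),gh(v),h(v)$ is a closed walk, which forces $h=g^{\pm1}$.
The $62$ pairs $\{g,g^{-1}\}$ therefore require $62$ distinct orbits, a contradiction.

\subsection{Order 135}

Write $H=P\times\langle s\rangle$, with $|P|=27$ and $s$ of order $5$.
Let $\Pi$ be the Petersen graph fixed by some element of order $3$ in $P$.
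By Lemma \ref{lem:petersen}, $s$ acts on $\Pi$ as a $5$-cycle of $S_5$.
It thus sends exactly five vertices of $\Pi$ to neighbours.

A $5$-cycle generates its own centralizer in $S_5$, so $P$ fixes $\Pi$ pointwise.
Consequently every element of order $3$ in $P$ has fixed subgraph $\Pi$, and $P$ is semiregular outside $\Pi$.
The set $\Fix(s)$ is $P$-invariant and disjoint from $\Pi$.
Its order is therefore divisible by $27$, so it is empty.
Hence $H$ is semiregular outside $\Pi$.

For $g\in P$ we now have $a_0(gs)=0$ and $a_1(gs)=5+135k_g$ for an integer $k_g$.
By \eqref{eq:500} and \eqref{eq:chi},
\[
 0\le k_g\le3,\qquad\chi(gs)=3-9k_g .
\]
Since $\chi$ is integer-valued, $\chi(gs)\equiv\chi(g)\pmod5$.
For $g=1$, where $\chi(g)=1520$, this gives $k_g=2$.
For $g$ of order $3$, where $\chi(g)=8$, it gives $k_g=0$.

If $g$ has order $9$ or $27$, the rationality of $\chi$ shows that $k_g$ is constant on the $6$ or $18$ generators of $\langle g\rangle$.
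Therefore $\sum_{g\in P}k_g\equiv2\pmod3$.

However,
\[
 \frac1{27}\sum_{g\in P}\chi(gs)=3-\frac13\sum_{g\in P}k_g
\]
is the trace of $s$ on the $P$-invariant part of the $(-8)$-eigenspace, so it is an algebraic integer.
This contradiction completes the proof of Theorem \ref{thm:main}.

\section{A further application: the Conway $99$-graph}\label{sec:conway}

Let $\Delta$ be strongly regular with parameters $(99,14,1,2)$.
Its restricted eigenvalues are $3$ and $-4$, and
\[
 77E_3=44I+11A-2J .
\]
We use two results of Makhnev--Minakova \cite{MM}.
The fixed subgraph of an automorphism of order $3$ is empty or a triangle, and $|\Aut(\Delta)|$ divides $2\cdot3^3\cdot7\cdot11$.

\begin{proof}[Proof of Theorem \ref{thm:conway}]
Suppose that $x\in\Aut(\Delta)$ has order $3$.
Take $\theta=3$ and $\theta'=-4$.
Then $k-\theta=11$ and $\theta-\theta'=7\equiv1\pmod3$.
So Proposition \ref{prop:srg} applies with $p=3$ and $v_\theta=11$.

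On a triangle, $77E_3$ restricts to $33I+9J$, which vanishes modulo $3$.
For both possible fixed subgraphs, the column space of $E_3[\mathcal F]\bmod3$ is therefore zero, and $d(x)=1$.
Proposition \ref{prop:srg} now gives $\leg{11}{3}=1$, which is false.

Behbahani--Lam \cite{BL} showed by computer that no prime greater than $3$ divides $|\Aut(\Delta)|$.
Hence $|\Aut(\Delta)|$ divides $2$.
\end{proof}

\begin{remark}
The exclusion of order $3$ uses no computation, and in this case the reciprocity law is elementary.
The lattice $\Lambda$ in the proof of Theorem \ref{thm:lattice} is free over the Eisenstein integers, so its Hermitian determinant $\delta$ is a positive integer.
By Lemma \ref{lem:modp} and \eqref{eq:nq}, no prime other than $7$ divides $\delta$.
Thus $\delta\equiv1\pmod3$.
But Lemmas \ref{lem:modp} and \ref{lem:away} give $\delta\equiv\det L_3=11\cdot7^b\equiv2\pmod3$ for some $b\ge0$.
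\end{remark}

\end{document}
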